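\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\EC}{\mathcal E}
\newcommand{\Arr}{\mathcal A}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\coker}{coker}

\title[Realizability by elliptic arrangements]{Realizability of arithmetic matroids\\ by elliptic arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moci, Pagaria, Pismataro and Vargas proved that an elliptic arrangement of complex multiplication type defines an arithmetic matroid. We find the further conditions that these arithmetic matroids satisfy, and prove a converse. There is an absolute constant $N$ such that the multiplicities of the bases come from an arrangement on a given curve $\EC$, up to a common factor, if and only if the same is true for every minor with at most $N$ elements. When $\End\EC$ is a maximal order, we also characterize the whole multiplicity function, by a GCD formula for ideals and a condition on minors with at most seven elements. Finally, we show that minors of bounded size alone cannot characterize the whole function.
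\end{abstract}

\maketitle

\section{Introduction}

Each kind of arrangement has a combinatorial counterpart, and one wants to know which of these combinatorial objects come from geometry. For \emph{hyperplane arrangements} this is the representability problem for matroids. Its best answers are local: a matroid is regular \cite{Tut58}, or representable over $\FF_4$ \cite{GGK00}, as soon as its minors of bounded size are. Over a field of characteristic zero there is no such bound \cite[Section 6.5]{Oxl11}.

The counterpart of a \emph{toric arrangement} is an \emph{arithmetic matroid} \cite{DM13,BM14}. This is a matroid $(E,\rk)$ with a multiplicity function $m$, which counts the components of the intersections and obeys axioms of divisibility and positivity. Pagaria proved that an orientable arithmetic matroid with the strong GCD property is realizable \cite{Pag20}, and Pagaria and Paolini computed the realizations in the torsion-free case \cite{PP21}.

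Moci, Pagaria, Pismataro and Vargas \cite{MPPV25} considered \emph{elliptic arrangements} on a curve $\EC$ with complex multiplication, given by kernels of arbitrary homomorphisms $\EC^n\to\EC$. Their main theorem says that these also define arithmetic matroids, and they showed that the resulting class differs from the toric one. They did not determine this class.

The difficulty is that the multiplicity of a basis is now the squared modulus of a complex determinant. Four elements determine a cross ratio only up to conjugation, and all these choices must be made coherently. The uniqueness of a coherent choice is understood through the principal minors of a matrix \cite{Loe86,CGGR24,Vil26}. For existence, Al Ahmadieh and Vinzant \cite{AV22} characterized the principal minors of Hermitian matrices by conditions on four variables of their generating polynomial, imposed for \emph{all} real values of the other variables. Deletion and contraction only give the values $0$ and $\infty$, so their criterion does not bound the size of an excluded minor. Such a bound was known when all multiplicities are $1$, by the excluded minor theorem of Geelen, Gerards and Kapoor for sixth-root-of-unity matroids \cite{GGK00}.

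In this work we prove such a bound for arbitrary multiplicities of the bases. Let $K$ be the fraction field of $R=\End\EC$. The missing axiom involves an absolute constant $N$.
\begin{enumerate}
\item[(L)] For every basis $B$ and every $Z\subseteq E$ with $|Z|\le N$, there is a matrix $A$ over $K$, with rows $Z\cap B$ and columns $Z\setminus B$, whose square submatrices $A[T]$, for $T\subseteq Z$, satisfy
\[
|\det A[T]|^2=\begin{cases} m(B\sd T)/m(B)&\text{if $B\sd T$ is a basis,}\\ 0&\text{otherwise.}\end{cases}
\]
\end{enumerate}
We show that (L) is necessary and sufficient for the multiplicities of the bases to come from an arrangement on $\EC$, up to a common factor. It is not assumed that the underlying matroid is representable.

\medskip

In Section~\ref{sec:background} we recall some facts on connectivity and cross ratios. In Section~\ref{sec:weighted} we pass from arrangements to weighted matroids and discuss the uniqueness of their realizations.

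In Section~\ref{sec:obstruction} we prove that a minimal non-realizable weighted matroid has at most $N$ elements, over any subfield of $\CC$ that is stable under conjugation (Theorem~\ref{thm:bound}). We take from \cite{GGK00} the notion of stability, the use of blocking sequences, and the plan of gluing realizations of large minors. The main new tool is Lemma~\ref{lm:pivot}, which shortens a blocking sequence while keeping a prescribed polynomial nonzero. Its last step is a rank argument of the kind used for read-once branching programs \cite{AGKS15}.

In Section~\ref{sec:realizable} we deduce the characterization by (L), and remove the common factor when $R$ is a principal ideal domain (Theorem~\ref{thm:main}). We then treat the sets that are not bases. Using a theorem on foundations of matroids \cite{BL25,BLZ23}, we classify the arrangements whose defining homomorphisms generate $R^n$ (Theorem~\ref{thm:primitive}). For maximal orders this describes all arithmetic matroids of elliptic arrangements (Corollary~\ref{cor:all}). Example~\ref{ex:arc} shows that a purely local description of the whole multiplicity function is impossible.

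Some questions remain open. Our constant $N$ is effective but very large, and we only know that $N\ge8$ is necessary. The description of the whole function involves a choice of elements of $R$ with norms $m(B)$, and we have no closed formula for $m$ at the primes that divide the conductor of $R$.

\section{Background on matroids}\label{sec:background}

\subsection{Notation}
We write $\sd$ for symmetric difference and $X\cup e$ for $X\cup\{e\}$. Let $M$ be a matroid on $E$ with a basis $B$. We call the elements of $B$ \emph{rows} and the other elements \emph{columns}, and put $X_r=X\cap B$ and $X_c=X\setminus B$. Our general reference is \cite{Oxl11}.

\subsection{Minors and connectivity}
For $Z\subseteq E$, the minor $M_B[Z]$ is obtained by contracting the rows and deleting the columns outside $Z$. We identify its bases with the bases $B'$ of $M$ such that $B\sd B'\subseteq Z$. For these we have $M_{B'}[Z]=M_B[Z]$. The bipartite graph $G_B$ has an edge $xy$ whenever $B\sd\{x,y\}$ is a basis, and $M_B[Z]$ is connected if and only if $G_B[Z]$ is.

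For a set $T$, let $\rho_B(T)$ be the maximum of $|T'|/2$ over all $T'\subseteq T$ such that $B\sd T'$ is a basis. For disjoint $X$ and $Y$, the quantity $\rk X+\rk Y-\rk(X\cup Y)$, computed in $M_B[X\cup Y]$, equals
\begin{equation}\label{eq:lambda}
\lambda_B(X,Y)=\rho_B(X_r\cup Y_c)+\rho_B(Y_r\cup X_c).
\end{equation}
It is increasing in both arguments. Submodularity of the rank gives
\begin{equation}\label{eq:submod}
\lambda_B(X,Y)+\lambda_B(X',Y')\ge\lambda_B(X\cap X',Y\cup Y')+\lambda_B(X\cup X',Y\cap Y').
\end{equation}
In particular, suppose that $\lambda_B(X,Y)=1$ and that $g\in X$ has a neighbour in $Y$. Then
\begin{equation}\label{eq:lift}
\lambda_B(X\cup P,Q)=\lambda_B(P\cup g,Q)\quad\text{for every partition $(P,Q)$ of $Y$.}
\end{equation}
If $\lambda_B(X,Y)=0$, the same holds with $g$ omitted. A matroid is \emph{$3$-connected} if $\lambda_B(X,Y)\ge\min(2,|X|,|Y|)$ for every partition of its ground set. A \emph{$2$-separation} is a partition with $|X|,|Y|\ge2$ and $\lambda_B(X,Y)\le1$.

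For $W$ disjoint from $X\cup Y$, let
\[
\kappa_B(X,Y;W)=\min_{W'\subseteq W}\lambda_B\bigl(X\cup W',Y\cup(W\setminus W')\bigr).
\]
This number depends only on the minor $M_B[X\cup Y\cup W]$. We use two standard facts.
\begin{enumerate}
\item[(T)] Deleting or contracting an element of $W$ does not increase $\kappa$, and at least one of the two operations preserves it (Tutte's linking theorem, \cite[Section 8.5]{Oxl11}).
\item[(B)] Let $\lambda_B(X,Y)=k$, and let $W$ be inclusion-minimal with $\kappa_B(X,Y;W)>k$. Then $W$ can be ordered as a \emph{blocking sequence} $v_1,\dots,v_p$ \cite[Section 4]{GGK00}. For $1<i<p$ it satisfies $\lambda_B(X\cup v_i,Y)=\lambda_B(X,Y\cup v_i)=k$. For $1<i<j<p$ it satisfies $\lambda_B(X\cup v_i,Y\cup v_j)>k$ if and only if $j=i+1$.
\end{enumerate}
We say that $P'\supseteq P$ \emph{bridges} $P$ if $\kappa_B(X,Y;P'\setminus P)\ge2$ for every partition $(X,Y)$ of $P$ with $|X|,|Y|\ge2$.

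\begin{lm}\label{lm:bridge}
Let $M_B[P]$ be connected, with $|P|\ge4$. If $P'$ is a minimal set that bridges $P$, then $M_B[P']$ is $3$-connected.
\end{lm}

\begin{proof}
Suppose that $(F,G)$ is a partition of $P'$ with $\lambda_B(F,G)=k\le1$ and $|F|,|G|>k$. Since $P'$ bridges $P$, we may assume $|F\cap P|\le1$. If $k=0$, then $F$ misses $P$ by connectedness, and $G$ bridges $P$. If $k=1$, choose $g\in F$ with a neighbour in $G$. If $F$ meets $P$, we can take $g\in P$, again by connectedness. By \eqref{eq:lift}, the set $G\cup g$ bridges $P$. Both cases contradict minimality.
\end{proof}

\subsection{Representations}
A \emph{representation} of $M$ at $B$ is a complex matrix $A$, with rows $B$ and columns $E\setminus B$, such that $[\mathrm{Id}\,|\,A]$ represents $M$. The submatrix $A[T]$ with rows $T_r$ and columns $T_c$ represents $M_B[T]$ and has rank $\rho_B(T)$. If it is square, its determinant is the Pl\"ucker coordinate $p_{B\sd T}$, up to sign. If $A[I]$ is nonsingular, \emph{pivoting} on $I$ gives the corresponding representation at $B\sd I$. For $Z$ disjoint from $I$, it replaces $A[Z]$ by
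\begin{equation}\label{eq:schur}
A[Z]-A[Z_r\cup I_c]\,A[I]^{-1}A[I_r\cup Z_c].
\end{equation}

Two representations are \emph{equivalent}, written $A\sim A'$, if $A'_{xy}=A_{xy}t_y/t_x$ for some nonzero scalars $t_e$. The \emph{holonomy} of a cycle of $G_B$ is the alternating product of the entries along it. We have $A\sim A'$ if and only if the holonomies agree on all cycles, and it suffices to check the induced cycles. If we pivot on an edge of an induced cycle of length at least six and discard the two ends of that edge, we are left with an induced cycle of opposite holonomy.

The next lemma is a form of Wenzel's theorem on cross ratios \cite{Wen91}. Call a function $\theta$ from the bases to an abelian group \emph{linear} if it has the form $\theta(B)=c\prod_{e\in B}t_e$.

\begin{lm}\label{lm:linear}
If $\theta$ is linear on every minor with four elements, then it is linear.
\end{lm}

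\begin{proof}
Label the edge $xy$ of $G_B$ by $\theta(B\sd\{x,y\})/\theta(B)$. By hypothesis, the alternating product of the labels is $1$ on cycles of length four, and it is unchanged when an induced cycle is shortened by a pivot. So it is $1$ on all cycles, and the labels have the form $t_y/t_x$. After dividing by a linear function, we may assume that $\theta=1$ on $B$ and on all adjacent bases. If $B'$ has distance two from $B$, then $\theta(B)\theta(B')=\theta(B_1)\theta(B_2)$ for two bases $B_1,B_2$ adjacent to $B$, by symmetric exchange. Hence the assumption passes from $B$ to its neighbours, and so to all bases.
\end{proof}

A representation of $U_{2,4}$ is determined up to equivalence by its \emph{cross ratio} $\gamma$, the holonomy of its only cycle. The other matroids with four elements have only one class of representations. Applying Lemma~\ref{lm:linear} to the quotient of two Pl\"ucker vectors, we see that two representations of $M$ are equivalent if all their $U_{2,4}$-minors have the same cross ratios. In particular, all representations of a binary matroid are equivalent.

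\section{Arrangements and weighted matroids}\label{sec:weighted}

\subsection{Elliptic arrangements}
Let $\EC$ be a complex elliptic curve with complex multiplication. Then $R=\End\EC$ is an order in an imaginary quadratic field $K$. A matrix $\Phi\in\operatorname{Mat}_{E\times n}(R)$ defines an \emph{elliptic arrangement} $\Arr$ on $\EC$, whose members are the kernels of the rows, viewed as maps $\EC^n\to\EC$. Let $\Phi_S$ be the submatrix of the rows in $S$. The rank of $S$ is the rank of $\Phi_S$. By \cite[Sections 3.1 and 4.4]{MPPV25}, the intersection indexed by $S$ has
\[
m_\Arr(S)=\#\tor\coker(\Phi_S\colon R^n\to R^S)
\]
connected components. These data depend only on the submodule $L=\Phi(R^n)$ of $R^E$, and every submodule occurs.

\begin{lm}\label{lm:norm}
Let $p_B$ be the Pl\"ucker coordinates of $KL\subseteq K^E$. There is a constant $c>0$ such that $m_\Arr(B)=c\,|p_B|^2$ for every basis $B$.
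\end{lm}

\begin{proof}
The number $m_\Arr(B)$ is the index in $R^B$ of the projection of $L$. The projections to $K^B$ and $K^{B'}$ differ by a $K$-linear map of determinant $\pm p_{B'}/p_B$. This map multiplies covolumes by $|p_{B'}/p_B|^2$.
\end{proof}

\subsection{Weighted matroids}
From here to the end of Section~\ref{sec:obstruction}, $K$ is any subfield of $\CC$ that is stable under conjugation.

\begin{de}
A \emph{weighted matroid} is a matroid $M$ with a positive function $b$ on its bases, extended by zero to the other sets. A \emph{realization} at $B$ is a representation $A$ over $K$ such that $|\det A[T]|^2=b(B\sd T)/b(B)$ for all square submatrices $A[T]$.
\end{de}

Each minor $M_B[Z]$ inherits the weights of its bases. Realizations are preserved by pivoting, by passing to minors, by conjugation, and by multiplying rows or columns by elements of $K$ of modulus one.

The weights of a $U_{2,4}$-minor determine $|\gamma|$ and $|1-\gamma|$, so they determine $\gamma$ up to conjugation. When all minors with four elements are realizable, we call $M$ \emph{real} if all these cross ratios are real, and \emph{nonreal} otherwise. If $M$ has a realization $A$, then $M$ is real if and only if $A\sim\bar A$, that is, if and only if all holonomies of $A$ are real.

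\subsection{Uniqueness of the realization}
Following \cite{GGK00}, we call a matroid \emph{stable} if it is connected and is not a $2$-sum of two nonbinary matroids. The second condition means that no $2$-separation $(X,Y)$ has three elements of a $U_{2,4}$-minor in $X$ and three elements of another such minor in $Y$.

We use the following theorem of Loewy \cite{Loe86}. Let $P$ be an irreducible square matrix of size at least four. Suppose that, for every partition $(X,Y)$ of the indices with $|X|,|Y|\ge2$, one of the blocks $P_{XY}$, $P_{YX}$ has rank at least two. Then every matrix with the same principal minors is diagonally similar to $P$ or to its transpose.

\begin{lm}\label{lm:unique}
If $A$ and $A'$ realize a stable weighted matroid, then $A'\sim A$ or $A'\sim\bar A$.
\end{lm}

\begin{proof}
We use induction on $|E|$. For $|E|\le3$ the matroid is binary. Suppose next that $M$ is $3$-connected. Let $G$ have orthonormal rows that span the row space of $[\mathrm{Id}\,|\,A]$, and put $P=G^*G$. By the Cauchy--Binet formula, the principal minor of $P$ on a set $S$ is $\sum_{B'\supseteq S}b(B')/\sum_{B'}b(B')$; see \cite{Lyo03}. For a partition $(X,Y)$ we have $G_XG_X^*+G_YG_Y^*=\mathrm{Id}$, so $\ker G_X^*\subseteq\operatorname{im}G_Y$. Hence $P_{XY}=G_X^*G_Y$ has rank $\lambda_B(X,Y)$, and Loewy's theorem applies. Since $P$ has the same row space as $G$, and its transpose is $\bar P$, the claim follows.

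Otherwise take a $2$-separation $(X,Y)$ and an edge $xy$ with $x\in X$ and $y\in Y$. By stability we may assume that $M_B[X\cup y]$ is binary. By \eqref{eq:lift}, the minor $M_B[Y\cup x]$ is stable. So, after possibly conjugating $A$, the two matrices are equivalent on both sets. The two rescalings have the same effect on the entry $xy$, so they can be chosen to agree on $x$ and $y$. Thus we may assume $A'=A$ on $X\cup y$ and on $Y\cup x$. The remaining entries lie in a zero block and in a block of rank one containing the entry $xy$, so they agree too.
\end{proof}

\section{The size of an obstruction}\label{sec:obstruction}

An \emph{obstruction} is a weighted matroid that is not realizable, although all its proper minors are. In this section $(M,b)$ is an obstruction with at least five elements.

\subsection{Separations and extensions}

\begin{lm}\label{lm:3conn}
The matroid $M$ is $3$-connected.
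\end{lm}

\begin{proof}
Suppose that $(X,Y)$ is a partition with $\lambda_B(X,Y)=k\le1$ and $|X|,|Y|>k$. For every basis $B$, one of the two terms of \eqref{eq:lambda} vanishes. So the bases $B'$ with $|B'\cap X|=|B\cap X|$ are those of $M_B[X]\oplus M_B[Y]$. On them we have
\begin{equation}\label{eq:product}
b(B\sd T\sd T')\,b(B)=b(B\sd T)\,b(B\sd T')\qquad(T\subseteq X,\ T'\subseteq Y).
\end{equation}
Indeed, for $|T|=|T'|=2$ this holds because a realization of $M_B[T\cup T']$ is triangular. The general case follows because the basis graphs of the two summands are connected.

If $k=0$, the direct sum of realizations of $M_B[X]$ and $M_B[Y]$ realizes $M$, by \eqref{eq:product}. If $k=1$, take an edge $xy$ with $x\in X$ and $y\in Y$. Choose realizations of the proper minors $M_B[X\cup y]$ and $M_B[Y\cup x]$ with the same entry $xy$. Complete them to a matrix $A$ in which the off-diagonal block containing $xy$ has rank one and the other is zero. The squared moduli of the Pl\"ucker coordinates of $A$ also satisfy \eqref{eq:product}. Every basis of $M$ or of $A$ meets $X$ in as many elements as $B$ or $B\sd\{x,y\}$ does. Applying \eqref{eq:product} at these two bases shows that $A$ realizes $M$. In both cases we have a contradiction.
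\end{proof}

\begin{lm}\label{lm:extend}
Let $P\subseteq P'\subsetneq E$ be such that $M_B[P]$ and $M_B[P']$ are stable. Suppose that $M_B[P]$ is nonreal if $M$ is nonreal. Then every realization $A$ of $M_B[P]$ extends to a realization of $M_B[P']$. The extension is unique up to multiplying the new rows and columns by elements of $K$ of modulus one.
\end{lm}

\begin{proof}
Take any realization $A'$ of $M_B[P']$. By Lemma~\ref{lm:unique}, we may assume $A'[P]\sim A$ after conjugating. In an equivalence between two realizations of a connected matroid, normalize one scalar to be $1$. Then all the scalars lie in $K$ and have modulus one. So a rescaling of $A'$ extends $A$.

Let $A'$ and $A''$ be two extensions. If $A''\sim\bar A'$, then $A\sim\bar A$. In that case $M$ is real, and $\bar A'\sim A'$. So we always have $A''\sim A'$. The scalars are constant on the connected set $P$, and we normalize them to be $1$ there.
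\end{proof}

\subsection{Pivoting along a staircase}
Until Proposition~\ref{prop:descent}, we fix a set $\Psi\subseteq E$ and a basis $B$ such that $M_B[\Psi]$ is $3$-connected. We also fix a set $Z\supseteq E\setminus\Psi$. A number is \emph{bounded} if it is at most some function of $|Z|$ alone, and we assume that $|E|$ is sufficiently large in terms of $|Z|$.

We may also be given a \emph{test matrix} $A$ over $K$, with rows $B$ and columns $E\setminus B$, such that $A[\Psi]$ realizes $M_B[\Psi]$. It \emph{fails} at $B\sd T$ if $|\det A[T]|^2\ne b(B\sd T)/b(B)$. The sets at which it fails do not change when we pivot inside $\Psi$.

\begin{de}
A basis $B'$ \emph{dominates} $B$ on $Z$ if $B\sd B'\subseteq\Psi\setminus Z$ and the following hold for all $T\subseteq Z$.
\begin{enumerate}
\item[(D1)] If $B\sd T$ is a basis, then so is $B'\sd T$.
\item[(D2)] If $M_B[T]$ is nonreal, then so is $M_{B'}[T]$.
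\item[(D3)] If the test matrix, when given, fails at $B\sd T$, then it fails at $B'\sd T$.
\end{enumerate}
\end{de}

Domination is transitive. By (D1), the edges of $G_B[Z]$ persist in $G_{B'}$, and $\lambda_{B'}\ge\lambda_B$ on subsets of $Z$.

A \emph{staircase} is an upper triangular matrix $S$ with nonzero diagonal, for which there are numbers $\alpha_a,\beta_c$ such that
\[
S_{ac}=\alpha_a\beta_c\quad(c\ge a+2),\qquad S_{a,a+1}\ne\alpha_a\beta_{a+1}.
\]

\begin{lm}\label{lm:pivot}
There is a bounded number $t$ with the following property. Let $Z\subseteq P\subsetneq E$, and let $x_1,\dots,x_t$ be rows and $y_1,\dots,y_t$ columns in $P\setminus Z$. Suppose that they span a staircase in every representation of $M_B[P\cap\Psi]$. Then for some $0\le j<l\le t$, the set $B\sd I_{jl}$ is a basis that dominates $B$ on $Z$, where
\[
I_{jl}=\{x_a,y_a: j<a\le l\}.
\]
\end{lm}

\begin{proof}
Let $A_1$ realize $M_B[P]$. We first express domination by a polynomial $Q$ in the entries of $A_1[Z]$ and $A[Z]$ and their conjugates. It is the product of the following factors, over all $T\subseteq Z$.
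\begin{itemize}
\item If $B\sd T$ is a basis, take $\det A_1[T]$.
\item If $M_B[T]$ is nonreal, choose a cycle in $T$ with nonreal holonomy $u/v$, where $u$ and $v$ are products of entries of $A_1$. Take $u\bar v-\bar uv$.
\item If $A$ fails at $B\sd T$, take $|\det A[T]|^2-|\det A_1[T]|^2$.
\end{itemize}
Both the degree of $Q$ and the number of its variables are bounded. Let $Q_{jl}$ be its value after pivoting on $I_{jl}$, which is possible since the staircase is triangular. We have $Q_{jj}\ne0$, and it suffices to find $j<l$ with $Q_{jl}\ne0$.

Let $D$ be one of $A_1,\bar A_1,A,\bar A$, and let $S$ be its staircase. Let $g$ be the $c$-th column of $S^{-1}$, and put $\sigma_a=\sum_{i>a}\beta_ig_i$. For $a<c$ we have
\[
\sigma_a=\sigma_{a+1}+\beta_{a+1}g_{a+1},\qquad
S_{aa}g_a=-(S_{a,a+1}-\alpha_a\beta_{a+1})g_{a+1}-\alpha_a\sigma_a.
\]
So $(g_a,\sigma_a)^T=\Gamma_a(g_{a+1},\sigma_{a+1})^T$, where the $2\times2$ matrix $\Gamma_a$ is invertible and independent of $c$. Hence $(S^{-1})_{ac}=u_aw_c$ for $a\le c$, where
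\[
u_a=(1,0)(\Gamma_1\cdots\Gamma_{a-1})^{-1},\qquad w_c=\Gamma_1\cdots\Gamma_{c-1}(S_{cc}^{-1},0)^T.
\]

Since $S$ is triangular, the inverse of its block on an interval is the same block of $S^{-1}$. Fix a row $x$ and a column $y$ in $Z$. By \eqref{eq:schur}, pivoting on $I_{jl}$ replaces $D_{xy}$ by
\[
D_{xy}-\sum_{j<a\le c\le l}D_{xy_a}u_aw_cD_{x_cy}=(D_{xy}-h_l)+\xi_j\eta_l+(h_j-\xi_j\eta_j),
\]
where
\[
\xi_j=\sum_{a\le j}D_{xy_a}u_a,\qquad \eta_l=\sum_{c\le l}w_cD_{x_cy},\qquad h_l=\sum_{c\le l}\xi_cw_cD_{x_cy}.
\]
This is an affine function of three numbers that depend only on $j$, with coefficients that depend only on $l$. Expanding $Q$ into monomials in these numbers, we find vectors $f_j,f'_l$ in a space of bounded dimension $d$ such that $Q_{jl}=f_j\cdot f'_l$ for all $j\le l$.

If $Q_{jl}=0$ for all $j<l$, then the matrix $(f_j\cdot f'_l)_{0\le j,l\le t}$ is triangular with nonzero diagonal. Its rank is at most $d$, so this is impossible for $t=d$.
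\end{proof}

\subsection{Shortening cycles and blocking sequences}

\begin{lm}\label{lm:cycle}
Suppose that $\Psi\ne E$ and that $M_B[\Psi]$ is nonreal. There are a basis $B'$ dominating $B$ on $Z$ and a set $C\subseteq\Psi$ of bounded size such that $M_{B'}[C]$ is nonreal.
\end{lm}

\begin{proof}
Fix a realization of $M_B[\Psi]$. Among all $B'$ dominating $B$ on $Z$ and all induced cycles $C$ of $G_{B'}[\Psi]$ with nonreal holonomy, choose a pair with $|C|$ minimal. If $C$ is long enough, it contains a path $y_1,x_1,\dots,y_t,x_t$ outside $Z$ and at least four further vertices outside $Z$. Let $v$ be one of these vertices. The path spans a staircase with $\alpha=\beta=0$, so Lemma~\ref{lm:pivot} applies with $P=E\setminus v$. After pivoting on $I_{jl}$, the set $C\setminus I_{jl}$ is a shorter induced cycle with the same holonomy up to sign. This contradicts minimality.
\end{proof}

\begin{lm}\label{lm:shorten}
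Let $X,Y\subseteq\Psi$ be disjoint with $\lambda_B(X,Y)=k\le1$. Let $W\subseteq\Psi\setminus(X\cup Y)$ be minimal with $\kappa_B(X,Y;W)>k$. Either $|W|$ is bounded, or there is a nonempty $I\subseteq W\setminus Z$ such that $B'=B\sd I$ dominates $B$ on $Z$ and
\[
\lambda_B(X\cup I,Y)=k,\qquad\kappa_{B'}(X,Y;W\setminus I)>k.
\]
\end{lm}

\begin{proof}
Order $W$ as in (B). The conditions in (B) are unchanged if we exchange $X$ and $Y$ and reverse the order. So, in constructing $I$, we may assume $\rho_B(Y_r\cup X_c)=0$. If $W$ is long enough, it has $2t+2$ consecutive interior terms outside $Z$. Remove the last of them from $E$ to get $P$, and let $D$ represent $M_B[P\cap\Psi]$.

Write $D[X_r\cup Y_c]=\alpha\beta^T$, where both vectors are zero if $k=0$. By (B), an interior row $x$ vanishes on $X_c$ and equals $\alpha_x\beta^T$ on $Y_c$, for some scalar $\alpha_x$. An interior column $y$ vanishes on $Y_r$ and equals $\beta_y\alpha$ on $X_r$. For $k=0$ we take $\alpha_x=\beta_y=0$. Therefore, for distinct interior terms $v$ and $v'$, we have $\lambda_B(X\cup v,Y\cup v')>k$ exactly in two cases:
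\begin{itemize}
\item $v$ is a row, $v'$ is a column, and $D_{vv'}\ne\alpha_v\beta_{v'}$;
\item $v$ is a column, $v'$ is a row, and $D_{v'v}\ne0$.
\end{itemize}
By (B), our terms alternate between rows and columns, and $2t$ consecutive ones $y_1,x_1,\dots,y_t,x_t$ span a staircase. Let $I=I_{jl}$ be given by Lemma~\ref{lm:pivot}. By (B) and \eqref{eq:submod}, we have $\lambda_B(X\cup I,Y)=\lambda_B(X,Y\cup I)=k$.

Since $W$ is minimal, contracting a row of $W$ or deleting a column of $W$ lowers $\kappa$ to at most $k$. The same is then true in every minor. By (T), we can delete the rows of $I$ and contract its columns, one at a time, and keep $\kappa>k$. The resulting minor is $M_{B'}[X\cup Y\cup(W\setminus I)]$.
\end{proof}

Suppose that $X\cup Y\subseteq Z$. Then domination cannot decrease $\lambda(X,Y)$, and we can iterate the lemma. We obtain a basis $B'$ dominating $B$ on $Z$ and a set $W$ of bounded size with $\kappa_{B'}(X,Y;W)>k$.

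\subsection{Removing a bounded set}

\begin{lm}\label{lm:remove}
There are a basis $B'$ dominating $B$ on $Z$ and a set $\Psi'$, with $Z\cap\Psi\subseteq\Psi'\subsetneq\Psi$, such that $M_{B'}[\Psi']$ is $3$-connected and $|\Psi\setminus\Psi'|$ is bounded.
\end{lm}

\begin{proof}
We may assume $|Z\cap\Psi|\ge4$. We first find a pair $(B',\Psi')$ with all the properties except the last.

If $G_B[Z\cap\Psi]$ is disconnected, let $X$ be a component and $Y$ the rest. By the iterated Lemma~\ref{lm:shorten}, after passing to a dominating basis we can join $X$ to $Y$ by a path of bounded length in $\Psi$. Add this path to $Z$. The number of components drops, so after boundedly many steps the set $P=Z\cap\Psi$ is connected.

Now keep $P$ fixed and treat its partitions $(X,Y)$ with $|X|,|Y|\ge2$ one at a time. For each, the same lemma gives a dominating basis and a bounded set $W$ with $\kappa(X,Y;W)\ge2$. We add $W$ to $Z$, so that later steps preserve this inequality. In the end a bounded subset of $\Psi$ bridges $P$. A minimal one is $3$-connected by Lemma~\ref{lm:bridge}, and it is proper since $\Psi$ is large.

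Return to the original $Z$, and choose such a pair $(B',\Psi')$ with $|\Psi'|$ maximal. Take $e\in\Psi\setminus\Psi'$ with a neighbour $e'\in\Psi'$. If $M_{B'}[\Psi'\cup e]$ is $3$-connected, then $\Psi=\Psi'\cup e$ and we are done. Otherwise this minor has a $2$-separation, necessarily of the form
\[
X=\{e,g\},\qquad Y=\Psi'\setminus g.
\]
It is the only one: by \eqref{eq:submod}, a second choice $g'$ would give a $2$-separation of $M_{B'}[\Psi']$ with side $\{g,g'\}$. Choose a minimal $W\subseteq\Psi$ with $\kappa_{B'}(X,Y;W)\ge2$. By Lemma~\ref{lm:bridge} and maximality, $\Psi=\Psi'\cup e\cup W$. It remains to bound $|W|$.

Let $g'\in Y$ be a neighbour of $g$, and apply Lemma~\ref{lm:shorten} with $Z\cup\{e,e',g,g'\}$ in place of $Z$. Suppose that it gives a set $I$ and a basis $B''=B'\sd I$. The edges $ee'$ and $gg'$ persist, and $\lambda(X\cup I,Y)=1$ at both bases. By \eqref{eq:lift}, every partition $(F,G)$ of $Y$ satisfies
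\[
\lambda_{B''}(F\cup g,G)=\lambda_{B''}(F\cup X\cup I,G)=\lambda_{B'}(F\cup X\cup I,G)=\lambda_{B'}(F\cup g,G).
\]
So $M_{B''}[\Psi']$ is $3$-connected. The minor $M_{B''}[\Psi'\cup e]$ is connected, and as before $(X,Y)$ is its only $2$-separation. Hence $\Psi\setminus I$ bridges $\Psi'\cup e$ at $B''$. Lemma~\ref{lm:bridge} now gives a $3$-connected minor on a set between $\Psi'\cup e$ and $\Psi\setminus I$, which contradicts maximality.
\end{proof}

\begin{prop}\label{prop:descent}
In Lemma~\ref{lm:remove} we can also require that, for every $T\subseteq E\setminus\Psi$, if $M_B[\Psi\cup T]$ is stable then $M_{B'}[\Psi'\cup T]$ is stable.
\end{prop}

\begin{proof}
By \eqref{eq:lambda}, each value $\lambda_B(X,Y)$ is attained on at most $|X|$ elements of $Y$. So there is a set $Z^*\supseteq Z$ of bounded size such that
\[
\lambda_B\bigl(X,(Z^*\cap P)\setminus X\bigr)=\lambda_B(X,P\setminus X)\qquad\text{whenever $P\supseteq\Psi$ and $X\subseteq Z\cap P$.}
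\]
Define $Z^{**}$ from $Z^*$ in the same way, and apply Lemma~\ref{lm:remove} to $Z^{**}$.

Put $P=\Psi\cup T$. Let $(X',Y')$ be a partition of $\Psi'\cup T$ into nonempty sets with $\lambda_{B'}(X',Y')\le1$. Since $M_{B'}[\Psi']$ is $3$-connected, we may assume $|X'\cap\Psi'|\le1$. The set $X=X'\cap Z^*$ omits at most one element of $X'$. We claim that
\begin{equation}\label{eq:compare}
\lambda_B(X,P\setminus X)\le\lambda_{B'}(X',Y').
\end{equation}
If $X=X'$, the left side is attained on $(Z^{**}\cap P)\setminus X$. If $X\ne X'$, then $X\subseteq T$, and it is attained on $(Z^*\cap P)\setminus X$. In each case this set lies in $Y'$, and domination gives \eqref{eq:compare}.

Suppose that $M_B[P]$ is stable. If $\lambda_{B'}(X',Y')=0$, then $X'$ misses the connected set $\Psi'$. So $X=X'$, and \eqref{eq:compare} contradicts the connectedness of $M_B[P]$. Thus $M_{B'}[\Psi'\cup T]$ is connected.

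Suppose that it has a $U_{2,4}$-minor with three elements in $X'$, and another with three elements in $Y'$. Both are minors of $M_B[P]$. The first has at least two elements in $X$. It then has at least three, by \eqref{eq:compare} and because $U_{2,4}$ has no $2$-separation. The second has three elements outside $X$. This contradicts the stability of $M_B[P]$.
\end{proof}

\subsection{Gluing three minors}

\begin{thm}\label{thm:bound}
There is an absolute constant $N$ with the following property. For every subfield $K\subseteq\CC$ stable under conjugation, a weighted matroid is realizable over $K$ if and only if all its minors with at most $N$ elements are.
\end{thm}

\begin{proof}
We must show that an obstruction $(M,b)$ cannot be arbitrarily large. By Lemma~\ref{lm:3conn}, $M$ is $3$-connected. If $M$ is nonreal, choose $B$ and a set $C$ of four elements such that $M_B[C]$ is nonreal. Otherwise put $C=\varnothing$.

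Apply Proposition~\ref{prop:descent} three times, starting from $\Psi_0=E$, with no test matrix and with $Z=C\cup(E\setminus\Psi_{i-1})$ in step $i$. We get sets $\Psi_0\supsetneq\Psi_1\supsetneq\Psi_2\supsetneq\Psi_3$ and a final basis, which we again call $B$. The sets $U_i=\Psi_{i-1}\setminus\Psi_i$ are nonempty, and their sizes are bounded by an absolute constant. Write $U_J=\bigcup_{i\in J}U_i$ and $U=U_{123}$. The minor $M_B[\Psi_3]$ is $3$-connected, and it is nonreal if $M$ is. Moreover, every minor $M_B[\Psi_3\cup U_J]$ is stable. Indeed, in step $i$ the minors that contain $U_i$ are old ones, and the proposition covers the others.

Fix a realization of $M_B[\Psi_3]$. By Lemma~\ref{lm:extend}, it extends to realizations $A_i$ on $\Psi_3\cup U_i$ and $A_{ij}$ on $\Psi_3\cup U_{ij}$. By the uniqueness in that lemma, we can rescale the rows and columns in $U_i$ and in $U_j$ so that $A_{ij}$ extends both $A_i$ and $A_j$. Every entry lies in one of the three sets $\Psi_3\cup U_{ij}$. So the $A_{ij}$ combine into a single matrix $A$, which we take as test matrix for $\Psi=\Psi_3$.

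Since $M$ is not realizable, $A$ fails at some set $B_0$. This set is a basis of $M$ or of the matroid of $A$. By at most $|U|$ exchanges in that matroid, we turn $B_0$ into a basis $B_1$ with $B\sd B_1\subseteq\Psi_3$. It is a basis of both matroids, because $A[\Psi_3]$ is a realization. Thus $A$ fails at $B_1\sd T$ for a set $T$ with $|T|\le2|U|$.

If $M$ is nonreal, apply Lemma~\ref{lm:cycle} at $B_1$ with $Z=U\cup T$, and call the resulting set $C'$. Otherwise put $C'=\varnothing$. Then apply Proposition~\ref{prop:descent} with $Z=U\cup T\cup C'$. We obtain a basis $B_2$ and a set $\Psi_4\subsetneq\Psi_3$ such that:
\begin{itemize}
\item all the minors $M_{B_2}[\Psi_4\cup U_J]$ are stable;
\item $M_{B_2}[\Psi_4]$ is nonreal if $M$ is;
\item $T\subseteq\Psi_4\cup U$, and $A$ fails at $B_2\sd T$.
\end{itemize}
Pivot $A$ to $B_2$. It still realizes the minors on $\Psi_4\cup U_{ij}$.

The set $\Psi_4\cup U$ is proper. By Lemma~\ref{lm:extend}, $A[\Psi_4]$ extends to a realization $A'$ on this set, and after rescaling we have $A'=A$ on each $\Psi_4\cup U_i$. On $\Psi_4\cup U_{ij}$, the two matrices differ by a rescaling of the elements of $U_{ij}$, by the same lemma. This rescaling is trivial, because it fixes the submatrices on the connected sets $\Psi_4\cup U_i$ and $\Psi_4\cup U_j$. Hence $A'=A[\Psi_4\cup U]$. This is impossible, since $A$ fails at $B_2\sd T$.

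All the sets $Z$ used above have size bounded by an absolute constant. So the contradiction arises as soon as $|E|$ exceeds an absolute constant.
\end{proof}

For $K=\CC$, the theorem says that a probability measure whose support is the set of bases of a matroid is a projection determinantal measure \cite{Lyo03} if and only if this remains true whenever one conditions on all but at most $N$ sites.

\section{Realizable arithmetic matroids}\label{sec:realizable}

We return to a curve $\EC$ with complex multiplication, with $R=\End\EC$ and fraction field $K$. All matroids in this section have positive rank.

\subsection{The multiplicities of the bases}

\begin{thm}\label{thm:main}
Let $(E,\rk,m)$ be an arithmetic matroid.
\begin{enumerate}
\item There are an elliptic arrangement $\Arr$ on $\EC$ with matroid $(E,\rk)$ and a constant $c$ such that $m_\Arr(B)=c\,m(B)$ for all bases $B$, if and only if \emph{(L)} holds.
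\item Suppose that $R$ is a principal ideal domain. Such an arrangement exists with $c=1$ if and only if \emph{(L)} holds and every $m(B)$ is the norm of an element of $R$.
\end{enumerate}
\end{thm}

\begin{proof}
Weight the bases by $m$. Condition (L) says that all minors with at most $N$ elements are realizable, so it is necessary by Lemma~\ref{lm:norm}. Conversely, Theorem~\ref{thm:bound} gives a subspace $V\subseteq K^E$ for which $|p_B|^2$ is proportional to $m(B)$. Clearing the denominators in a basis of $V$ gives the matrix $\Phi$. This proves (1).

In (2) the module $L$ is free, so each $m_\Arr(B)$ is the norm of a determinant. For the converse, the norm condition lets us choose a basis of $V$ such that $|p_B|^2=m(B)$. We now make the $p_B$ integral without changing their moduli.

Let $\pi$ be a prime of $R$, with valuation $v_\pi$. If $\pi$ and $\bar\pi$ are associates, then $v_\pi(p_B)=v_\pi(m(B))/2\ge0$. Suppose that they are not. The functions $-v_\pi(p_B)$ and $-v_{\bar\pi}(p_B)$ are integer-valued valuated matroids. By Murota's weight splitting theorem \cite{Mur96}, there is $a\in\ZZ^E$ such that the numbers
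\[
\mu=\min_B\Bigl(v_\pi(p_B)+\sum_{e\in B}a_e\Bigr),\qquad \mu'=\min_B\Bigl(v_{\bar\pi}(p_B)-\sum_{e\in B}a_e\Bigr)
\]
satisfy $\mu+\mu'=\min_B\bigl(v_\pi(p_B)+v_{\bar\pi}(p_B)\bigr)$. The right side equals $\min_Bv_\pi(m(B))\ge0$. Multiply the coordinate $e$ by $(\pi/\bar\pi)^{a_e}$, and one basis vector by $(\pi/\bar\pi)^{-\mu}$. All $p_B$ become integral at $\pi$ and at $\bar\pi$, while their moduli and their other valuations are unchanged.

After finitely many such steps, all $p_B$ lie in $R$. A basis of the free module $V\cap R^E$ has coprime Pl\"ucker coordinates, so $(p_B)$ is a multiple of its Pl\"ucker vector by an element of $R$. Multiplying one basis vector by this element gives $\Phi$ with $|\det\Phi_B|^2=m(B)$.
\end{proof}

The proof of (1) also applies to curves without complex multiplication, with $K=\QQ$.

\subsection{The GCD property}
Call an arrangement \emph{primitive} if the rows of $\Phi$ generate $R^n$. Equivalently, the determinants $\det\Phi_B$ of size $n$ generate the unit ideal. Every arrangement is contained in a primitive one: append the identity matrix to $\Phi$.

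Let $\mathfrak m(S)$ be the ideal generated by the minors of $\Phi_S$ of size $\rk S$. If $R$ is the maximal order, the Smith normal form over its localizations gives $m_\Arr(S)=\#R/\mathfrak m(S)$. For an arbitrary order, these two numbers agree away from the primes that divide the conductor. The next lemma is the strong GCD property of \cite{Pag20}, stated for ideals.

\begin{lm}\label{lm:gcd}
For a primitive arrangement, $\mathfrak m(S)$ is generated by the determinants $\det\Phi_B$, where $B$ runs over the bases with $|B\cap S|=\rk S$.
\end{lm}

\begin{proof}
These determinants lie in $\mathfrak m(S)$, by Laplace expansion. Conversely, a minor of size $\rk S$ on the rows $I\subseteq S$ is, up to sign, the determinant of these rows together with some standard vectors. Writing the standard vectors as combinations of rows of $\Phi$ expresses it through the $\det\Phi_B$ with $B\supseteq I$.
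\end{proof}

Let $\beta$ be a function from the bases of a matroid $M$ to $R\setminus\{0\}$. We call it \emph{admissible} if its values generate the unit ideal, and if every minor with at most seven elements has a representation over $K$ whose Pl\"ucker coordinates are the values of $\beta$, up to signs and a common factor. Unless $R$ is the ring of Gaussian or Eisenstein integers, its only units are $\pm1$, and admissibility depends only on the ideals $\beta(B)R$.

We use the following theorem of Baker and Lorscheid \cite{BL25}; see also \cite[Theorem B]{BLZ23}. Suppose that an equivalence class of representations over $K$ is given for every minor of $M$ with at most seven elements, compatibly with taking further minors. Then these classes are induced by a representation of $M$ over $K$.

\begin{thm}\label{thm:primitive}
Let $M$ have rank $n$. There is a primitive arrangement in $\EC^n$ with matroid $M$ and with $\det\Phi_B=\pm\beta(B)$ for all bases $B$ if and only if $\beta$ is admissible. This arrangement is unique up to automorphisms of $\EC^n$.
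\end{thm}

\begin{proof}
Necessity is clear. Let $\beta$ be admissible. On a $U_{2,4}$-minor it determines $\gamma^2$ and $(1-\gamma)^2$, and hence $\gamma$ itself. So the representations of the small minors are unique up to equivalence, and therefore compatible. They are induced by a subspace $V\subseteq K^E$. By Lemma~\ref{lm:linear}, the function $p_B^2/\beta(B)^2$ is linear as a function with values in the group of squares of $K^\times$. After rescaling, we have $p_B=\pm\beta(B)$.

Put $L=V\cap R^E$. For a maximal ideal $\mathfrak p$, choose $B$ with $\beta(B)\notin\mathfrak p$. The representation at $B$ has entries in $R_{\mathfrak p}$. So $L_{\mathfrak p}$ is free, and its top exterior power is generated by the vector $(p_B)$. Thus $L$ is projective with trivial determinant. Since $R$ is a Noetherian domain of dimension one, $L$ is free. A suitable basis of $L$ gives the columns of $\Phi$.

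Two solutions have the same cross ratios, so they give equivalent representations. The scalars satisfy $t_y/t_x=\pm1$ along the edges of $G_B$, so they can be taken in $\{\pm1\}$. Changing the sign of a row of $\Phi$ does not change its kernel. We may therefore assume that the two matrices span the same $V$. Both have image $V\cap R^E$ by primitivity, so they differ by an element of $\mathrm{GL}_n(R)$.
\end{proof}

Together with Lemma~\ref{lm:gcd}, this gives the converse for the whole multiplicity function.

\begin{cor}\label{cor:all}
Let $R$ be a maximal order. A triple $(E,\rk,m)$, where $(E,\rk)$ is a matroid, comes from a primitive arrangement on $\EC$ if and only if there is an admissible $\beta$ such that
\[
m(S)=\#\Bigl(R\Big/\sum_{B\,:\,|B\cap S|=\rk S}\beta(B)R\Bigr)\qquad\text{for all }S\subseteq E.
\]
It comes from an arbitrary arrangement on $\EC$ if and only if it is a restriction of such a triple.
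\end{cor}

In the absence of split primes, Theorem~\ref{thm:main} removes the choice of $\beta$.

\begin{cor}\label{cor:nonsplit}
Let $R$ be a principal ideal domain. Suppose that $m(E)=1$ and that no $m(B)$ is divisible by a prime that splits in $K$. Then $(E,\rk,m)$ comes from an arrangement on $\EC$ if and only if \emph{(L)} holds, every $m(B)$ is the norm of an element of $R$, and
\[
m(S)=\gcd\{m(B):|B\cap S|=\rk S\}\qquad\text{for all }S\subseteq E.
\]
\end{cor}

\begin{proof}
Since $L$ is free, we may always take $n=\rk E$. Then $m_\Arr(E)=1$ means that the arrangement is primitive. Away from split primes, taking norms commutes with taking greatest common divisors. So necessity follows from Theorem~\ref{thm:main} and Lemma~\ref{lm:gcd}. Conversely, the arrangement given by Theorem~\ref{thm:main}(2) is primitive, because $\gcd_Bm(B)=1$. By Lemma~\ref{lm:gcd}, it has the right multiplicities on all sets.
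\end{proof}

\subsection{Examples}
The first two examples concern the strength of (L) and the size of the minors involved. The last two show that the hypotheses of the corollaries are needed.

\begin{ex}
Write $K=\QQ(\sqrt{-d})$. On $U_{2,4}$, put $u=m(12)m(34)$, $v=m(13)m(24)$ and $w=m(14)m(23)$. Condition (L) and the Pl\"ucker relation imply that $\sqrt u,\sqrt v,\sqrt w$ are the sides of a possibly degenerate triangle with vertices in $K$. By Heron's formula,
\[
2(uv+vw+wu)-u^2-v^2-w^2=d\,s^2\qquad\text{for some }s\in\QQ.
\]
The function with $m(12)=9$ and all other values $1$ defines an arithmetic matroid, but here the left side is negative. So (L) does not follow from the axioms verified in \cite{MPPV25}.
\end{ex}

\begin{ex}
Let $K=\QQ(\sqrt{-3})$ and $m=1$. A matroid is realizable with these weights exactly when it is a sixth-root-of-unity matroid \cite[Section 8]{COSW04}. The matroid $P_8$ is an excluded minor for this class \cite{GGK00}, so $N\ge8$. Likewise, the Fano matroid with $\beta=1$ shows that the number seven in the definition of admissibility cannot be lowered.
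\end{ex}

\begin{ex}
Let $R=\ZZ[i]$ and $\Phi=(2+i,\,2-i)^T$. Then $m(1)=m(2)=5$, while $m(12)=1$. So at split primes the GCD property holds for the ideals $\mathfrak m(S)$, but can fail for their norms. The assertion in \cite[Section 5.6]{MPPV25} that it holds whenever $R$ is Dedekind should be read in the first sense.
\end{ex}

\begin{ex}\label{ex:arc}
Fix $\EC$. Let $p$ be an odd prime that is inert in $K$ and does not divide the conductor, and put $q=p^2$. On the free matroid with $q+2$ elements, define
\[
m(S)=q^{\,3-\min(3,\,|E\setminus S|)}.
\]
Suppose that a submodule $L\subseteq R^E$ realizes $m$, and let $z_e$ be the classes of the standard vectors in $R^E/L$. Then the $z_e$ with $e\in J$ generate a submodule of order $q^{\min(3,|J|)}$. Hence $R^E/L\cong\FF_q^3$, and the $z_e$ are $q+2$ points of the projective plane with no three on a line. This is impossible for odd $q$ \cite{Bos47}.

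On the other hand, every deletion of one element is realized in this way by the $q+1$ points of the projective line. Every contraction of one element is realized by the $q+1$ points of a conic. The divisibility and product axioms of an arithmetic matroid are immediate. The positivity axiom holds on proper intervals because they lie in realizable minors, and on the full interval because
\[
\sum_{S\subseteq E}(-1)^{|E\setminus S|}m(S)=\frac{q(q-1)^2}{2}>0.
\]
Thus, for every $\EC$, there are arbitrarily large arithmetic matroids that do not come from an arrangement on $\EC$, although all their single-element deletions and contractions do. In particular, Theorem~\ref{thm:main} cannot be extended from the bases to all subsets.
\end{ex}

\end{document}
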